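# The optimal privacy–utility trade-off for posterior-predictive synthetic data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Menicucci, Beraha, Favaro and Lazzarini release synthetic data from the posterior predictive of a Pitman–Yor process. For positive discount they prove only instance-level differential privacy. We prove a global guarantee for every discount $\sigma\in[0,1)$, sharp within the factor $1-\sigma$. We then optimize over the prior. On $[0,1]^d$, $d\ge2$, we determine up to constants the smallest 1-Wasserstein error of an $(\varepsilon,\delta)$-private posterior-predictive mechanism, jointly in both sample sizes and both privacy parameters. Pólya trees attain it. For $d\ge3$ the optimal rate under pure privacy is $(\varepsilon n)^{-1/(2d)}$. For fixed $\varepsilon$ and polynomially small $\delta$ it is $(\log n/(n\log\log n))^{1/d}$.

## 1. Setting and previous results

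Let $\mathbb X=[0,1]^d$ with the Euclidean metric. A *mechanism* is a kernel $x\mapsto Q_x$ from $\mathbb X^n$ to $\mathbb X^m$. It is $(\varepsilon,\delta)$-differentially private (DP) if
$$Q_x(E)\le e^\varepsilon Q_{x'}(E)+\delta$$
for all Borel $E$ and all $x,x'$ differing in at most one entry. Write $e_z$ for the empirical measure of $z$. We measure utility by the informativity criterion of [13, 11], taken uniformly over the true distribution:
$$\operatorname{Risk}(Q)=\sup_{P_0}\mathbb E\,W_1(e_Z,P_0),\qquad X\sim P_0^n,\quad Z\sim Q_X .$$

Let $\Pi$ be a prior on the probability measures on $\mathbb X$, and let $\Pi_x$ be a version of its posterior. The *posterior-predictive mechanism* is $Q_x=\int P^m\,\Pi_x(dP)$. Its advantage is that, under the model, an analyst can treat $Z$ as an ordinary sample.

The symbols $\lesssim$ and $\asymp$ hide constants depending only on $d$. For $k\ge1$ put
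$$r_1(k)=k^{-1/2},\qquad r_2(k)=\sqrt{\log(1+k)/k},\qquad r_d(k)=k^{-1/d}\quad(d\ge3).$$

**Nonparametric priors.** Menicucci et al. [11] study the Pitman–Yor prior $\mathrm{PY}(\sigma,\theta,H)$.

- For $\sigma\in(0,1)$, their Theorem 1 gives privacy only at the observed dataset, with a data-dependent $\delta$ to be estimated by simulation.
- For $\sigma=0$, their Theorem 2 gives $(\varepsilon,\delta)$-DP when
$$\delta>\max\Big\{\frac m{\theta+n+m-1},\ \frac{2m}{(\theta+n)(e^\varepsilon-1)}\Big\}.$$
- For $\sigma=0$ and $d\ge3$, their Corollaries 3 and 4 give error $n^{-1/d}$ with constant $\delta$, and $(\log n/n)^{1/d}$ with $\delta$ of order $1/\log n$.

They suggest studying other priors.

**Parametric priors.** Machanavajjhala et al. [10] proved privacy of the Dirichlet–multinomial synthesizer. Sufficient conditions for privacy of posterior sampling appear in [4, 6, 12, 14].

**Unrestricted mechanisms.** He, Vershynin and Zhu [8], improving on Boedihardjo, Strohmer and Vershynin [3], approximate $e_x$ at the optimal rate $(\varepsilon n)^{-1/d}$ under pure DP for $d\ge2$. Their mechanism perturbs counts and is not a posterior predictive.

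I know of no earlier Wasserstein lower bound that exploits the posterior-predictive structure for a general prior.

## 2. Results

### Pitman–Yor priors

**Theorem 1.** Let $n\ge2$, $\sigma\in[0,1)$, $\theta>-\sigma$, and let $H$ be nonatomic. Let $\delta_{\rm PY}(\varepsilon)$ be the least $\delta$ for which the $\mathrm{PY}(\sigma,\theta,H)$ mechanism is $(\varepsilon,\delta)$-DP. For every $\varepsilon\ge0$,
$$\frac{(1-\sigma)\,m}{\theta+n+m-1}\le\delta_{\rm PY}(\varepsilon)\le\frac m{\theta+n+m-1}.$$
Moreover, every such mechanism that is $(\varepsilon,\delta)$-DP has risk $\gtrsim r_d(1+\delta n)$.

This gives a global guarantee where [11, Theorem 1] gives an instance-level one, and it holds even at $\varepsilon=0$. It replaces the bound of [11, Theorem 2] by the exact value. It also shows that these priors cannot be uniformly consistent in the usual regime $\delta\le1/n$, so further progress requires a different prior.

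### The optimal prior

Call $\Pi$ *nondegenerate* if $\mu^n\ll\int P^n\,\Pi(dP)$ for some probability measure $\mu$ with full support. This ensures that Bayes' rule determines the posterior for data spread over the cube. The condition holds for the priors of Theorem 1 when $H$ has full support, for Pólya trees, and for every prior on positive densities.

Let $\mathcal R(n,m,\varepsilon,\delta)$ be the infimum of the risk over all $(\varepsilon,\delta)$-DP posterior-predictive mechanisms with nondegenerate priors. The prior may depend on all four parameters.

Except in Theorem 1, we assume $0<\varepsilon\le1$ and $0\le\delta\le\varepsilon/3$. Set
$$L=\log\frac\varepsilon\delta\in(1,\infty],\qquad N=\min(m,n),\qquad a_*=\frac1\varepsilon\min\Big\{m,\ \frac{L}{\log(1+\varepsilon n/N)}\Big\}.$$

**Theorem 2 (main theorem).** For $d\ge2$ and all $n,m\ge1$,
$$\mathcal R(n,m,\varepsilon,\delta)\asymp\min\Big\{1,\ r_d(N)+\Big(\frac{a_*}n\Big)^{1/d}\Big\}.$$
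The upper bound is attained by an explicit finite Pólya tree. For $d=1$ the lower bound holds as stated, and the upper bound holds with $a_*$ multiplied by $\log^3(en)$.

**Corollary 3.** Let $\mathcal R_*=\inf_m\mathcal R(n,m,\varepsilon,\delta)$.

1. For $d\ge3$, with the last term omitted when $\delta=0$,
$$\mathcal R_*\asymp\min\Big\{1,\ (\varepsilon n)^{-1/(2d)},\ \Big(\frac{L}{\varepsilon n\log(1+L)}\Big)^{1/d}\Big\}.$$
2. Let $\delta=0$ and $\varepsilon n\ge2$. For $d=2$, $\mathcal R_*\asymp(\log(\varepsilon n)/(\varepsilon n))^{1/4}$. For $d=1$, $\mathcal R_*$ is of order $(\varepsilon n)^{-1/3}$ up to a factor $\log(en)$.
3. Fix $\varepsilon$ and $c>0$, and let $\delta=n^{-c}$ with $n\to\infty$. For $d\le2$, $\mathcal R_*$ has the non-private order $r_d(n)$.

For fixed $\varepsilon$ and $d\ge3$, the best possible risks compare as follows.

| Privacy | Pitman–Yor, $\sigma\ge0$ | Optimal prior | Unrestricted mechanism |
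|---|---|---|---|
| $\delta=n^{-c}$, $c\ge1$ | bounded away from 0 | $\big(\frac{\log n}{n\log\log n}\big)^{1/d}$ | $n^{-1/d}$ |
| $\delta=0$ | never private | $n^{-1/(2d)}$ | $n^{-1/d}$ |

In every dimension we obtain a faster rate than [11, Corollary 4], while reducing $\delta$ from $1/\log n$ to any inverse power of $n$. At a logarithmic cost, one prior serves all sample sizes.

**Corollary 4.** For $\delta>0$ there is an infinite Pólya tree, not depending on $n$ or $m$, whose mechanism is $(\varepsilon,\delta)$-DP for all $n,m$. For $d\ge2$ its risk is
$$\lesssim r_d(N)+\big(L\log^3(en)/(\varepsilon^2n)\big)^{1/d}.$$

These results also apply to discrete data, because the risk is unchanged if $P_0$ is restricted to finitely supported laws. To see this, replace $P_0$ by the empirical measure of $R$ independent draws from it and let $R\to\infty$. The marginal law of $X$ changes by at most $n^2/R$ in total variation.

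The lower bounds concern $e_Z$, as in [11], and not arbitrary estimators computed from $Z$. Constants are not optimized, and the logarithmic gap for $d=1$ remains open.

## 3. Two Wasserstein estimates

For a signed measure $\nu$ of total mass zero, let $\|\nu\|=\sup_{\operatorname{Lip}(g)\le1}\int g\,d\nu$, so that $W_1(P,P')=\|P-P'\|$. Put $\hat\nu(k)=\int e^{i\pi k\cdot z}\nu(dz)$ for $k\in\mathbb Z^d$. The first estimate is due to Bobkov and Ledoux [2].

**Lemma 5.** For $h>0$,
$$\|\nu\|\le\sqrt d\,h\,|\nu|(\mathbb X)+\Big(\sum_{k\ne0}|k|^{-2}e^{-h^2|k|^2}|\hat\nu(k)|^2\Big)^{1/2}.\tag{1}$$
If $\nu$ is random, $|\nu|(\mathbb X)\le4$, and $\mathbb E|\hat\nu(k)|^2\le4/N$ for all $k$, then $\mathbb E\|\nu\|\lesssim r_d(N)$.

*Proof.* Extend a 1-Lipschitz $g$ by reflection to a 2-periodic function $\sum c_ke^{i\pi k\cdot z}$. Parseval's identity gives $\sum|k|^2|c_k|^2\le1$. Convolution with a centred Gaussian of covariance $h^2I$ changes $g$ by at most $\sqrt d\,h$ and multiplies $c_k$ by $e^{-\pi^2h^2|k|^2/2}$. Cauchy–Schwarz gives (1).

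For the last claim take $h=N^{-1/d}$. Then $\sum_{k\neq0}|k|^{-2}e^{-h^2|k|^2}$ is at most of order $1$, $\log(1+N)$ or $h^{2-d}$, for $d=1$, $d=2$ or $d\ge3$ respectively. ∎

Let $U$ be the uniform distribution. We use two classical facts.

- A probability measure with at most $k$ atoms is at distance $\gtrsim k^{-1/d}$ from $U$, by a volume comparison.
- The empirical measure of $k$ independent uniform points is at expected distance $\gtrsim r_d(k)$ from $U$. For $d=2$ this is the Ajtai–Komlós–Tusnády theorem [1, 2].

**Lemma 6.** Every posterior-predictive mechanism has risk $\gtrsim r_d(N)$.

*Proof.* *The bound in $n$.* Let $P_0$ be the empirical measure of $2n$ independent uniform points, and generate $X$ by sampling indices. Condition on these indices, on $X$, and on $Z$. The $k\ge n$ unsampled points remain independent and uniform.

Let $\bar P$ be the conditional mean of $P_0$. The second classical fact, the triangle inequality and Jensen's inequality give, conditionally,
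$$r_d(n)\lesssim\tfrac k{2n}r_d(k)\lesssim\mathbb E\|P_0-\bar P\|\le2\,\mathbb E\|P_0-e_Z\|.$$

*The bound in $m$.* Take $P_0=U$ and condition on the posterior draw $P$, so that $Z\sim P^m$. Put $\alpha=\mathbb E\|e_Z-U\|$. The first classical fact gives $\alpha\gtrsim m^{-1/d}$, which settles $d\ge3$.

By Jensen's inequality, $\|P-U\|\le\alpha$. Choose independent pairs $(Z_i,V_i)$ with marginals $P,U$ and $\mathbb E|Z_i-V_i|\le\alpha$. For $\nu=(e_V-U)-(e_Z-P)$ we have
$$r_d(m)\lesssim\mathbb E\|e_V-U\|\le2\alpha+\mathbb E\|\nu\|,\qquad \mathbb E|\hat\nu(k)|^2\le\frac{\min\{4,2\pi|k|\alpha\}}m.$$
For $d=2$, apply (1) with $h=m^{-1/2}\lesssim\alpha$. This gives $\mathbb E\|\nu\|\lesssim h+\sqrt{\alpha/(mh)}\lesssim\alpha$.

For $d=1$, bound the minimum by a multiple of $\sqrt{|k|\alpha}$ and let $h\to0$. This gives $m^{-1/2}\lesssim\alpha+\alpha^{1/4}m^{-1/2}$, hence $\alpha\gtrsim m^{-1/2}$. ∎

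## 4. Proof of Theorem 1

Let $w$ be a nonempty dataset with $k$ distinct values $w_j^*$ of multiplicities $n_j$. Its Pitman–Yor predictive law $f_w$ satisfies
$$(\theta+|w|)f_w=(\theta+\sigma k)H+\sum_j(n_j-\sigma)\delta_{w_j^*}.$$
Appending a record $y$ adds either $\delta_y$ or $(1-\sigma)\delta_y+\sigma H$ to the right side. Therefore
$$f_{(w,y)}\ge\frac{\theta+|w|}{\theta+|w|+1}f_w.$$

Now let $|w|=n-1$, let $Q_w$ be its $m$-step predictive law, and put $\bar\delta=m/(\theta+n+m-1)$. Applying the last inequality at each draw gives $Q_{(w,y)}\ge(1-\bar\delta)Q_w$ for every $y$. Neighbouring output laws thus share a component of mass $1-\bar\delta$. This proves $(0,\bar\delta)$-DP.

For the lower bound take $y\notin w$ and $y'\ne y$. The event that $y$ is released has probability zero under $Q_{(w,y')}$. Under $Q_{(w,y)}$ it has probability $\psi(1-\sigma)$, where
$$\psi(c)=1-\prod_{i=0}^{m-1}\Big(1-\frac c{\theta+n+i}\Big).$$
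A product of nonnegative decreasing affine functions is convex, so $\psi$ is concave on $[0,1]$. Since $\psi(0)=0$ and $\psi(1)=\bar\delta$, we get $\psi(1-\sigma)\ge(1-\sigma)\bar\delta$.

For the risk, put $\omega=(\theta+\sigma n)/(\theta+n)$. If $P_0$ is nonatomic, then $\mathbb Ee_Z=\omega H+(1-\omega)P_0$. The uniform laws on the two halves of the cube are at distance $1/2$, so one of them is at distance at least $1/4$ from $H$. Hence $\omega\ge1/2$ forces risk at least $1/8$.

If $\omega<1/2$, then $\theta+n<2(1-\sigma)n$, and so $1-\sigma\ge1/4$. It follows that
$$\delta\ge(1-\sigma)\bar\delta\ge \frac m{2n+4m}\ge \frac N{6n}.$$
Lemma 6 finishes the proof. ∎

## 5. Pólya trees: the upper bound

Bisect the cube repeatedly, cycling through the coordinates. Level $j$ has $2^j$ cells, each of diameter $\lesssim2^{-j/d}$. Let $v_j(z)$ be the level-$j$ cell containing $z$, and let $w(v)$ count the entries of a dataset $w$ in the cell $v$.

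In the Pólya tree [5, 9] with parameters $a_1,\dots,a_J$, each cell at level $j-1$ divides its mass between its children by an independent $\mathrm{Beta}(a_j,a_j)$ variable. Mass is uniform within level-$J$ cells. The posterior adds the children's counts to the Beta parameters, so the predictive density is
$$f_w(z)=2^J\prod_{j=1}^J\frac{a_j+w(v_j(z))}{2a_j+w(v_{j-1}(z))}=\frac{2^J}{2a_1+|w|}\prod_{j=1}^J\varphi_j\big(w(v_j(z))\big).\tag{2}$$
Here $\varphi_j(r)=(a_j+r)/(2a_{j+1}+r)$ for $j<J$, and $\varphi_J(r)=a_J+r$. We also write $f_w$ for the corresponding measure. Each synthetic record is generated by one walk down the tree.

Throughout this section assume
$$a_j\le2a_{j+1},\qquad \tau:=\Big(\sum_ja_j^{-1/2}\Big)^2\le1.\tag{3}$$
Then $a_j\ge1$ and $\sum_j1/a_j\le\tau$. Also $\varphi_j\le1$ for $j<J$. For a cell $v$ at level $j\ge1$ and for $r\geq0$, it follows that
$$f_w(v)\le\frac{a_j+w(v)}{|w|},\qquad 0\le\log\frac{\varphi_j(r+1)}{\varphi_j(r)}\le\frac1{a_j+r}.\tag{4}$$

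### Privacy

**Proposition 7.** Under (3), if $\tau\le1/(48a_*)$, the mechanism is $(\varepsilon,\delta)$-DP.

*Proof.* Let $x=(w,y)$ and $x'=(w,y')$, and draw $Z\sim Q_x$. Put $w_i=(w,Z_1,\dots,Z_{i-1})$, and let $\mathbb E_i$ denote expectation given $w_i$. The privacy loss $\log(dQ_x/dQ_{x'})(Z)$ equals
$$\Lambda=\sum_{i=1}^m\xi_i,\qquad \xi_i=\log\frac{f_{(w_i,y)}(Z_i)}{f_{(w_i,y')}(Z_i)},$$
and $\mathbb E_ie^{-\xi_i}=1$. Define
$$D_{ij}=\frac{\mathbf 1\{Z_i\in v_j(y)\}}{a_j+w_i(v_j(y))},$$
and define $D'_{ij}$ in the same way using $y'$. By (2) and (4),
$$-\sum_jD'_{ij}\le\xi_i\le\sum_jD_{ij}.$$

By (4), the conditional probability that $Z_i$ falls in a level-$j$ cell $v$ is at most $2(a_j+w_i(v))/n$. So $\mathbb E_iD_{ij}^2\le2/(na_j)$. Each visit to a cell raises its count, so on every sample path
$$\sum_iD_{ij}^2\le\sum_{r\ge0}(a_j+r)^{-2}\le2/a_j.$$
The same bounds hold for $D'$. Minkowski's inequality now gives
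$$|\xi_i|\le\tau,\qquad \mathbb E_i\xi_i^2\le\frac{4\tau}n,\qquad \sum_i\xi_i^2\le4\tau.\tag{5}$$
If $a_*=m/\varepsilon$, then $|\Lambda|\le m\tau\le\varepsilon$ and we are done. Assume therefore that the second term defines $a_*$.

Let $\gamma=N/n$ and $\phi(u)=e^u-1-u$. We claim that
$$\log\mathbb Ee^{t\Lambda}\le\frac{24\gamma}\tau\,\phi(t\tau)\tag{6}$$
for $t\ge1$, with the additional restriction $t\tau\le1/4$ when $m>n$.

For $m\le n$ we use the Bennett–Freedman argument [7]. The function $\phi(u)/u^2$ is increasing, and $t\phi(\tau)\le\phi(t\tau)$. Hence
$$\mathbb E_ie^{t\xi_i}=1+\mathbb E_i[\phi(t\xi_i)+t\phi(-\xi_i)]\le1+\frac{2\phi(t\tau)}{\tau^2}\,\mathbb E_i\xi_i^2\le1+\frac{8\phi(t\tau)}{n\tau}.$$
Iterating proves (6).

For $m>n$, put $\zeta_i=1-e^{-\xi_i}$. Then $\mathbb E_i\zeta_i=0$. Since $|\xi_i|\le1/(4t)$, we also have $\zeta_i\ge\xi_i-\xi_i^2$, $\zeta_i^2\le2\xi_i^2$ and $|t\zeta_i|\le1/2$. Thus
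$$\log(1+t\zeta_i)\ge t\zeta_i-t^2\zeta_i^2\ge t\xi_i-3t^2\xi_i^2.$$
The pathwise bound in (5) gives
$$1=\mathbb E\prod_i(1+t\zeta_i)\ge e^{-12t^2\tau}\,\mathbb Ee^{t\Lambda}.$$
This proves (6), since $\phi(u)\ge u^2/2$ for $u\ge0$.

Choose $\rho=\log(1+\varepsilon/(24\gamma))$ and $t=\rho/\tau$. Since $\rho\ge\frac1{24}\log(1+\varepsilon/\gamma)$, the hypothesis gives $t\ge2L/\varepsilon\geq1$. When $m>n$ we have $t\tau\le1/24$, so (6) applies in both cases. Using $\phi(\rho)\le\rho(e^\rho-1)/2$, it yields $\mathbb Ee^{t\Lambda}\le e^{t\varepsilon/2}$. Therefore, for every event $E$,
$$Q_x(E)-e^\varepsilon Q_{x'}(E)\le\mathbb E(1-e^{\varepsilon-\Lambda})_+\le\mathbb E(\Lambda-\varepsilon)_+\le\frac{\mathbb Ee^{t(\Lambda-\varepsilon)}}t\le\varepsilon e^{-L}=\delta.\qquad∎$$

### Accuracy

**Proposition 8.** Under (3),
$$\operatorname{Risk}(Q)\lesssim r_d(N)+2^{-J/d}+\frac1n\sum_{j=1}^Ja_j2^{j(1-1/d)}.$$

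*Proof.* Decompose $e_Z-P_0=(e_X-P_0)+(f_X-e_X)+(e_Z-f_X)$. Lemma 5 bounds the expected norm of the first term by a multiple of $r_d(N)$. We bound the other two for each fixed dataset $x$.

*Bias.* Generate draws from $e_x$ and $f_x$ by walking down the tree. At a cell $u$ of level $j-1$, the two walks choose a child $v$ with probabilities
$$\frac{x(v)}{x(u)}\qquad\text{and}\qquad\frac{a_j+x(v)}{2a_j+x(u)}.$$
These choices can be coupled to disagree with probability at most $2a_j/(2a_j+x(u))$. The first walk reaches $u$ with probability $x(u)/n$, so the walks separate at $u$ with probability at most $2a_j/n$.

Separation at $u$ costs at most the diameter of $u$. Walks that never separate end in the same leaf. Summing over cells gives
$$\|f_x-e_x\|\lesssim2^{-J/d}+\frac1n\sum_ja_j2^{j(1-1/d)}.$$

*Fluctuation.* Let $P\sim\Pi_x$, and let $g$ be complex-valued with $|g|\le1$. Write $g_v$ for the mean of $g$ under $f_x(\cdot\mid v)$. For an internal cell $u$ with children $u0,u1$, let $B_u=P(u0)/P(u)$ and $b_u=\mathbb EB_u$. Telescoping over levels gives
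$$\int g\,d(P-f_x)=\sum_uP(u)(B_u-b_u)(g_{u0}-g_{u1}).$$
The summands are uncorrelated because the $B_u$ are independent. For $u$ at level $j-1$, the Beta moment formulas give
$$\mathbb EP(u)^2\le f_x(u)^2\prod_i(1+1/a_i)\le e\,f_x(u)^2,\qquad \operatorname{Var}B_u\le\frac{b_u(1-b_u)}{2a_j+x(u)}.$$
By (3) and (4), $f_x(u)\le(2a_j+x(u))/n$, and this also holds at the root. Thus
$$\mathbb E\Big|\int g\,d(P-f_x)\Big|^2\le\frac en\sum_uf_x(u)b_u(1-b_u)|g_{u0}-g_{u1}|^2\le\frac en,$$
because the last sum is the variance of $g_{v_J(z)}$ for $z\sim f_x$.

Given $P$, the $Z_i$ are independent. So $\mathbb E|\int g\,d(e_Z-f_x)|^2\le1/m+e/n\le4/N$, and Lemma 5 gives $\mathbb E\|e_Z-f_x\|\lesssim r_d(N)$. ∎

### Proof of the upper bound in Theorem 2

The tree of depth zero, which is the point mass at $U$, is private and has risk at most $\sqrt d$. Put $a=\max\{1,48a_*\}$. If $a>n/2$, the depth-zero tree suffices. Otherwise take $J=\lfloor\log_2(n/a)\rfloor$ and
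$$a_j=150\,a\,2^{(J-j)/4}\quad(d\ge2),\qquad a_j=aJ^2\quad(d=1).$$
Since $(1-2^{-1/8})^{-2}<150$, both choices satisfy (3) with $\tau\le1/a$. Proposition 7 gives privacy.

For $d\ge2$ we have $1-1/d>1/4$, so the sum in Proposition 8 is geometric and of the order of its last term. The risk is therefore $\lesssim r_d(N)+(a/n)^{1/d}$. For $d=1$ it is $\lesssim r_1(N)+aJ^3/n$. When $a=1$, the second term is absorbed by $r_d(N)$ in both cases. ∎

## 6. The lower bound for every prior

Fix an $(\varepsilon,\delta)$-DP posterior-predictive mechanism with a nondegenerate prior and associated measure $\mu$. By Lemma 6, it remains to prove
$$\operatorname{Risk}(Q)\gtrsim(a/n)^{1/d},\qquad\text{where now } a=\min\{a_*,n\}.\tag{7}$$

Privacy makes one confidential record nearly independent of the release, while the model makes that record exchangeable with the released ones. We show that these two properties force the number of released points in any set to have Poisson-like tails. Such tails limit how quickly the predictive mass of the set can respond to the data. A packing argument then gives (7).

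**We may assume $L\ge100$.** Suppose $L<100$, and put $\varepsilon'=e^{100}\varepsilon$. If $\varepsilon'>1$, then $a_*$ is bounded by an absolute constant, and Lemma 6 gives (7). Otherwise replace $\varepsilon$ by $\varepsilon'$. Privacy is preserved, $L$ increases by $100$, and $a_*$ decreases by a factor of at most $e^{200}$.

### 6.1 Privacy and exchangeability

For $w\in\mathbb X^{n-1}$, fix a version $\Pi_w$ of the posterior. Under $\mathbb P_w$, draw $P\sim\Pi_w$ and then $Y,Z_1,\dots,Z_m$ independently from $P$. Let $f_w$ be the law of $Y$.

Call $w$ *regular* if the law of $(Y,Z)$ under $\mathbb P_w$ is $f_w(dy)Q_{(w,y)}(dz)$. In the Bayesian model, both are conditional laws of $(Y,Z)$ given the first $n-1$ records. They therefore agree for almost every $w$ under the model. By nondegeneracy, $\mu^{n-1}$-almost every $w$ is regular.

Let $w$ be regular. Averaging the DP inequalities between $(w,y)$ and $(w,y')$ over $y'\sim f_w$ gives, for every $y$ and $E$,
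$$e^{-\varepsilon}\big(\mathbb P_w(Z\in E)-\delta\big)\le Q_{(w,y)}(E)\le e^\varepsilon\,\mathbb P_w(Z\in E)+\delta.\tag{8}$$
The same bounds then hold for $\mathbb P_w(Z\in E\mid Y\in C)$ whenever $f_w(C)>0$.

Fix a Borel set $C$ and write
$$S=\#\{i:Z_i\in C\},\qquad \lambda_w=mf_w(C),\qquad G_w(k)=\mathbb P_w(S\ge k),\qquad \beta=\delta/\varepsilon=e^{-L}.$$

**Lemma 9.** Let $w,w'$ be regular and let $k\ge0$ be an integer.

(a) If $w,w'$ differ in at most $t$ entries, then $G_{w'}(k)+\beta\le e^{(t+1)\varepsilon}(G_w(k)+\beta)$.

(b) $G_w(k)\le\beta+\prod_{j=1}^k\min\{1,e^{2\varepsilon}\lambda_w/j\}$.

(c) $\mathbb E_w(\lambda_w-S)_+\le(1-e^{-\varepsilon}+\delta)\lambda_w+\sqrt{\lambda_w}$.

(d) If $1\le k\le m$, then $G_w(k)\ge\min\{1/3,\lambda_w/(18k)\}^k$.

*Proof.* (a) Since $\delta+\beta\le e^\varepsilon\beta$, neighbouring datasets satisfy $Q_{x'}(E)+\beta\le e^\varepsilon(Q_x(E)+\beta)$. Iterate this from $(w,y)$ to $(w',y')$, and average over $y\sim f_w$ and $y'\sim f_{w'}$.

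(b) For $k\geq1$, exchangeability and (8) give
$$
\begin{aligned}
kG_w(k)&\le\mathbb E_w[S;S\ge k]=m\,\mathbb P_w(Z_1\in C,\ S\ge k)\\
&\le m\,\mathbb P_w(Y\in C,\ S\ge k-1)\le\lambda_w\big(e^\varepsilon G_w(k-1)+\delta\big).
\end{aligned}
$$
Let $p_k$ denote the product in (b), and induct on $k$. If $k\le e^{2\varepsilon}\lambda_w$, then $p_k=1$ and there is nothing to prove. Otherwise, using $e^\varepsilon+\varepsilon\le e^{2\varepsilon}$,
$$G_w(k)\le\frac{e^{2\varepsilon}\lambda_w}k(\beta+p_{k-1})\le\beta+p_k.$$

(c) Let $A=\{S<\lambda_w\}$. By conditional independence and (8),
$$\mathbb E_w[mP(C)\mathbf 1_A]=m\,\mathbb P_w(Y\in C,A)\ge\lambda_w\big(e^{-\varepsilon}\mathbb P_w(A)-\delta\big).$$
Given $P$, the count $S$ is binomial, so $\mathbb E_w|S-mP(C)|\le\sqrt{\lambda_w}$. Substituting both bounds into $\mathbb E_w[(\lambda_w-S)\mathbf 1_A]$ gives (c).

(d) Put $r=\lfloor m/k\rfloor\ge m/(2k)$. Let $p$ be the probability that at least one of $Z_1,\dots,Z_r$ lies in $C$. It is at least the probability that exactly one does. By exchangeability and (8),
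$$p\ge r\,\mathbb P_w(Y\in C,\ Z_1,\dots,Z_r\notin C)\ge rf_w(C)e^{-1}(1-p-\delta).$$
Hence $p\ge\min\{1/3,\lambda_w/(18k)\}$. Given $P$, the events that $k$ disjoint blocks of length $r$ hit $C$ are independent and equally likely. Jensen's inequality gives $G_w(k)\ge p^k$. ∎

### 6.2 Predictive masses change slowly

**Lemma 10.** Suppose
$$\lambda\ge100,\qquad 0<s\le\min\{m,L/\varepsilon\},\qquad s\log(1+s/\lambda)\le L.\tag{9}$$
Let $w_0,\dots,w_t$ be regular, with consecutive datasets differing in at most one entry. If $t\le c_1s/\varepsilon$, where $c_1=10^{-5}$, then
$$\lambda_{w_t}\le1000\max\{\lambda,\lambda_{w_0}\}.$$

*Proof.* Increasing $\lambda$ preserves (9), so assume $\lambda_{w_0}\le\lambda$. Suppose $\lambda_{w_t}>1000\lambda$. Then $t\ge1$, and we show that $t>c_1s/\varepsilon$.

*Case 1: $s\ge1000\lambda$.* Take $k=\lfloor s\rfloor\ge500\lambda$. By (9), $\beta\le(\lambda/k)^k$. Since $1000/18>e^4$ and $k!\ge(k/e)^k$, Lemma 9(d) and (b) give
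$$G_{w_t}(k)\ge(e^4\lambda/k)^k,\qquad G_{w_0}(k)+\beta\le2\beta+\frac{(e^2\lambda)^k}{k!}\le3(e^3\lambda/k)^k.$$
Lemma 9(a) now gives $2t\varepsilon\ge(t+1)\varepsilon\ge k-\log3\ge s/4$, which suffices.

*Case 2: $s<1000\lambda$.* Put
$$\ell=\min\{L,\lambda\}\ge100,\qquad u=\max\{\varepsilon,\sqrt{\ell/\lambda}\}\le1,\qquad h=\lceil\ell/(2\varepsilon)\rceil.$$
We claim that regular $w,w'$ differing in at most $h$ entries satisfy
$$\lambda_{w'}\le e^{6u}\nu,\qquad\text{where }\nu=\max\{\lambda,\lambda_w\}.\tag{10}$$

Suppose not, and take $k=\lceil e^{4u}\nu\rceil$. There are at least $u\nu$ integers in $[e^{3u}\nu,k]$. Each contributes a factor of at most $e^{-u}$ in Lemma 9(b), so
$$G_w(k)+\beta\le2\beta+e^{-u^2\nu}\le3e^{-\ell}.$$
On the other hand, $S<k$ implies $S<e^{-2u}\lambda_{w'}$. Lemma 9(c) and Markov's inequality give
$$1-G_{w'}(k)\le\frac{1-e^{-u}+\delta+\lambda^{-1/2}}{1-e^{-2u}}\le\frac{1.18}{1+e^{-u}}<0.9.$$
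Here we used $\delta\le u/100$, $\lambda^{-1/2}\le u/10$ and $u\le1.6(1-e^{-u})$. Lemma 9(a) then yields
$$0.1\le3e^{(h+1)\varepsilon-\ell}\le3e^{2-\ell/2},$$
which is false. This proves (10).

Apply (10) along consecutive blocks of the path. We get
$$1000<e^{6u\lceil t/h\rceil}\le e^{6+6ut/h},$$
so $t>0.15\,h/u\ge0.075\,\ell/(\varepsilon u)$. In the present case (9) implies $L\ge s^2/(1001\lambda)$. Hence
$$\ell/u\ge\min\{\lambda,\ L/\varepsilon,\ \sqrt{\lambda L}\}\ge s/1000,$$
and $t>c_1s/\varepsilon$. ∎

### 6.3 Proof of (7)

Set
$$\kappa=10^{-6}c_1,\qquad s=\kappa\varepsilon a,\qquad \lambda=\kappa^2ma/n,\qquad t_0=c_1s/\varepsilon=c_1\kappa a.$$
If $\lambda<100$, then $a/n\lesssim1/m$ and Lemma 6 gives (7). So assume $\lambda\ge100$.

The other conditions in (9) hold as well. We have $s\le m$ and $s\le\kappa L/\log(1+\varepsilon)\le L/\varepsilon$. By concavity of the logarithm,
$$s\log(1+s/\lambda)=\kappa\varepsilon a\log\Big(1+\frac{\varepsilon n}{\kappa m}\Big)\le\varepsilon a\log\Big(1+\frac{\varepsilon n}m\Big)\le L.$$

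**A random true distribution.** Put
$$K=\lceil8n/t_0\rceil\le9n/t_0,\qquad q=\lceil(10^5K)^{1/d}\rceil,\qquad M=q^d.$$
Partition $\mathbb X$ into cubes $C_1,\dots,C_M$ of side $1/q$. Let $C_i^\circ$ be the concentric open cube of side $1/(3q)$, and let $\mu_i=\mu(\cdot\mid C_i^\circ)$. Choose $I_1,\dots,I_K$ independently and uniformly from $\{1,\dots,M\}$, and set
$$P_0=\frac1K\sum_{k=1}^K\mu_{I_k}.$$
Generate each record of $X$ by choosing a uniform label $k\in\{1,\dots,K\}$ and drawing from $\mu_{I_k}$. Let $T_k$ count the records with label $k$, and put $W=(X_1,\dots,X_{n-1})$. Given the indices and labels, the law of $W$ is absolutely continuous with respect to $\mu^{n-1}$. So $W$ is almost surely regular.

Suppose, for a contradiction, that $\operatorname{Risk}(Q)\le1/(8q)$.

**Accuracy puts mass on the chosen cubes.** At most $n/t_0\le K/8$ labels have $T_k>t_0$. Let $D$ and $D^\circ$ be the unions of $C_{I_k}$ and $C^\circ_{I_k}$, respectively, over the other labels.

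The function $(\frac1{3q}-\operatorname{dist}(\cdot,D^\circ))_+$ is 1-Lipschitz and vanishes outside $D$. Therefore
$$3q\,W_1(e_Z,P_0)\ge P_0(D^\circ)-e_Z(D)\ge\tfrac78-e_Z(D).$$
Taking expectations gives $\mathbb P(Z_1\in D)\ge1/2$. By (8), $Q_X(Z_1\in D)\le e^\varepsilon f_W(D)+\delta$. Hence $\mathbb Ef_W(D)\ge1/10$. Symmetry among the labels gives
$$K\,\mathbb E\big[f_W(C_{I_1});\,T_1\le t_0\big]\ge\tfrac1{10}.\tag{11}$$

**Privacy prevents this.** Obtain $W'$ from $W$ by replacing the records with label $1$, one at a time, by fresh draws from $\mu$. All datasets along this path are almost surely regular, for the same reason as $W$.

The dataset $W'$ is independent of $I_1$, so $\mathbb Ef_{W'}(C_{I_1})=1/M$. On $\{T_1\le t_0\}$, apply Lemma 10 to the path from $W'$ to $W$, with $C=C_{I_1}$. It gives
$$f_W(C_{I_1})\le1000\big(\lambda/m+f_{W'}(C_{I_1})\big).$$
The left side of (11) is therefore at most
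$$1000\Big(\frac{K\lambda}m+\frac KM\Big)\le\frac{9000\kappa}{c_1}+\frac1{100}<\frac1{10}.$$
This contradiction shows that $\operatorname{Risk}(Q)>1/(8q)\gtrsim(a/n)^{1/d}$. This proves (7) and completes the proof of Theorem 2. ∎

## 7. Proofs of the corollaries

**Corollary 3.** Let $d\ge3$ and $y=\varepsilon n/N$. Theorem 2 gives
$$\mathcal R^d\asymp\min\Big\{1,\ \frac1N+\frac m{\varepsilon n},\ \frac1{\varepsilon n}\Big(y+\frac L{\log(1+y)}\Big)\Big\}.$$
The second entry is at least $(\varepsilon n)^{-1/2}$. When $\varepsilon n\ge1$, it has this order at $m=\lfloor\sqrt{\varepsilon n}\rfloor$.

For $\delta>0$, put $y_*=L/\log(1+L)\ge\sqrt L$. Considering $y\ge L$ and $y<L$ separately shows that the third entry is $\gtrsim y_*/(\varepsilon n)$. When $y_*\le\varepsilon n$, it has this order at $m=\lfloor\varepsilon n/y_*\rfloor$, because then $y\in[y_*,2y_*]$ and $\log(1+y)\ge\frac12\log(1+L)$. This proves part 1.

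For part 2, balance $r_d(m)$ against $(m/(\varepsilon n))^{1/d}$. For $d=2$ the balance is at $m\asymp\sqrt{\varepsilon n\log(\varepsilon n)}$. For $d=1$ it is at $m\asymp(\varepsilon n)^{2/3}$, with $\varepsilon n$ replaced by $\varepsilon n/\log^3(en)$ in the upper bound.

For part 3 take $m=n$, so that $a_*=O(\log n)$. ∎

**Corollary 4.** Put $a=48L/(\varepsilon\log(1+\varepsilon))$, which is at least $48a_*$ for all $n,m$. Take the infinite Pólya tree with $a_j=7aj^3$ and its conjugate posterior. Since $(\sum_j j^{-3/2})^2<7$, every truncation satisfies (3) with $\tau\le1/a$.

The level-$J$ cells containing $Z_1,\dots,Z_m$ have the same joint law as under the tree truncated at depth $J$. Proposition 7 therefore gives the DP inequality for every event determined by finitely many levels. These events form an algebra generating the Borel sets, so the inequality extends by the monotone class theorem.

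The same identity of laws shows that the risks of the infinite and truncated trees differ by $\lesssim2^{-J/d}$. Apply Proposition 8 with $J=\lfloor\log_2(n/(a\log^3(en)))\rfloor$. If this value is less than $1$, the claimed bound is trivial. ∎
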